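# Lifetimes of Néel memory and time crystals in two dimensions with discrete disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 Heisenberg antiferromagnet on the infinite square lattice is quenched from the Néel state in a random field of strength $h$ with $q$ evenly spaced values. For $q=5$ we prove that the spin imbalance exceeds $1/2$ up to times proportional to $h$, and we obtain an explicit positive plateau for every $q\ge4$. For large $q$ the imbalance stays close to one up to times $h^{c\sqrt{q\ln q}}$, although the bare fields are exactly resonant already at order $\ln q$. As few as $\ln^2h$ levels give a lifetime $\exp(c\ln^2h/\ln\ln h)$. For $q=2,3$ we prove memory on a positive density of sites. Under spin flips with period $T$, period doubling lasts for order $T^{-3}$ cycles at a suitable field strength. With many levels it is rigid against pulse errors.

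## I. Introduction

Strong disorder can make an isolated quantum system remember its initial state [1]. In two dimensions (2D) this many body localization (MBL) is expected to be ultimately unstable [2], although experiments [3] and simulations of finite samples [4] find long-lived memory. The question is how long the memory lasts on an infinite lattice.

If the disorder takes $q$ values, its average can be encoded in ancillas of dimension $d_A=q$ [5]. The dynamics can then be simulated with infinite projected entangled pair states [6–8]. With the neighborhood tensor update, Dziarmaga [9] roughly doubled the accessible times for the Heisenberg model. He found evidence of Néel memory for $q=2$ and $q=5$, and of a time crystalline stage under periodic spin flips. A related anisotropic time crystal has since been realized on a quantum processor [10]. These results all concern limited time windows.

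Rigorous results on local memory rely on non-resonance. For a chain with continuous disorder, Ref. [11] proves memory up to times $\exp[c(\ln h)^{2-\delta}]$. Reference [12] proves slow spreading in non-resonant systems in any dimension. Evenly spaced levels violate such conditions in two ways.

First, a fraction $1/q$ of the bonds is exactly resonant at every $h$. For $q=5$ these bonds touch 59% of the sites. Second, field energy and magnetization take only $O(n^2q)$ values on the $2^n$ configurations of $n$ spins. Exact resonances of $O(\ln q)$ spins therefore occur everywhere. Prethermalization theorems [13] tolerate resonances, but the global quantities that they conserve do not distinguish the two Néel states.

In this paper we prove lower bounds on the imbalance in the static and driven models of Ref. [9]. They hold on the infinite lattice, in time windows that grow without bound. To our knowledge they are the first such bounds for these models. An energy inequality overcomes the first obstacle. A divisibility argument overcomes the second and raises the attainable order of perturbation theory from $\ln q$ to $\sqrt{q\ln q}$.

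Section II states the two tools, whose proofs are in Appendices A and B. They are applied to the static model in Sec. III and to the driven model in Sec. IV. Section V sums up and lists what remains open.

## II. Frozen spins and conserved energy

The Hamiltonian is

$$
H=H_0+\gamma^{-1}N,\qquad H_0=\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j,\qquad N=\sum_jm_jS^z_j. \tag{1}
$$

The levels $m_j$ are independent and uniform on $\{-S,-S+1,\dots,S\}$, with $q=2S+1\ge2$ and $\gamma=S/h$. The fields $m_j/\gamma$ are thus evenly spaced in $[-h,h]$.

We work on a sufficiently large even $L\times L$ torus with the graph distance. All bounds are uniform in $L$, so they pass to the infinite lattice at each fixed time [14]. Constants $C,c>0$ are absolute and may change from line to line, while $C_q$ may depend on $q$. For an extensive operator we write $\overline O=L^{-2}\,\mathbb E\langle O\rangle$, where $\mathbb E$ averages over disorder.

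Let $n_j$ project onto the state of spin $j$ opposite to its Néel direction, and let $M=\sum_jn_j$. The disorder-averaged imbalance between the sublattices is

$$
I=\langle S^z_A\rangle-\langle S^z_B\rangle=1-2\overline M .
$$

A bond is *resonant* if $m_i=m_j$. Let $H_\infty$ be the part of $H_0$ that commutes with $N$. It consists of $Z=\sum_{\langle ij\rangle}S^z_iS^z_j$ and the spin exchange on resonant bonds, as is familiar from chains with binary disorder [15]. With domain walls $w_{ij}=(n_i-n_j)^2$ and $F_{ij}=S_i^+S_j^-+S_i^-S_j^+$, define

$$
\mathcal E=2H_\infty+L^2=\sum_{\langle ij\rangle}w_{ij}+\sum_{\text{resonant}}F_{ij}. \tag{2}
$$

Its expectation value in the Néel state is zero.

Two kinds of disorder pattern freeze a spin.

- A site $j$ is *isolated*, or 1-isolated, if none of its bonds is resonant. For $K\ge2$ it is *$K$-isolated* if all other sites within distance $K$ share one level, different from $m_j$.
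- A bond $uv$ is a *$K$-anchor* if $|m_u-m_v|$ is an odd prime $p>q/2$ and the ball of radius $12K+3$ around $u$ has two properties. No other bond in it has level difference $\pm p$. No two of its sites at distance one or two have equal levels.

**Lemma 1.** There is an absolute constant $C_0$ with the following property. Let $K\ge1$ be an integer and suppose $\lambda=(qK)^{C_0K}/h\le1$. For every disorder configuration and initial state, evolution with $H$ for a time $t\ge0$ changes the expectation value of each of these operators by at most $\lambda+t\lambda^K$:

1. $\mathcal E/L^2$;
2. $n_j$, if $j$ is $K$-isolated;
3. $n_u+n_v$, if $uv$ is a $K$-anchor.

Items 1 and 2 follow from standard local Schrieffer–Wolff theory [13,16]. Item 3 is new. It uses the second-order energy shift

$$
B=\frac14\sum_{\text{non-resonant}}\frac{S_i^z-S_j^z}{m_i-m_j}. \tag{3}
$$

Near an anchor only one denominator is divisible by $p$. A local process that conserves $B$ must therefore conserve $S^z_u-S^z_v$, however many resonances surround the bond. Perturbative shifts have been used before to lift degeneracies of discrete single-particle disorder [17], and primes to exclude degeneracies of free fermions [18].

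Frozen spins may be a minority. The second tool shows that they also hold the other spins in place. Set $x=1-1/q$, $g=1+(q-1)^{-3}$, and

$$
\begin{aligned}
P_q&=1-x^4-4x^4(1-x^3)+(2+4g)x^8(1-x^2)-4g^2x^{12}(1-x),\\
I_q&=1-\frac{2-x^4}{q}-\frac{17}{10}P_q .
\end{aligned}\tag{4}
$$

**Lemma 2.** Let $M_{\rm iso}$ be the sum of $n_j$ over isolated sites. For any family of states indexed by the disorder,

$$
I\ \ge\ I_q-2\overline{\mathcal E}-10\overline{M_{\rm iso}}. \tag{5}
$$

The proof adapts Anderson's decomposition of the antiferromagnet into stars [19].

## III. Many body localization

From now on the initial state is the Néel state.

**Theorem 1.** For all $q\ge2$, $h>0$ and $t\ge0$,

$$
I(t)\ \ge\ I_q-C_q\frac{1+t}{h}. \tag{6}
$$

The plateau $I_q$ is positive for every $q\ge4$:

| $q$ | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|
| $I_q$ exceeds | 0.260 | 0.511 | 0.648 | 0.731 | 0.53 |

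Moreover, for every $q\ge2$ and $K\ge1$, the $K$-isolated sites have density at least $q^{-2K(K+1)}$. Each of them satisfies $\langle n_j\rangle_t\le\lambda+t\lambda^K$.

*Proof.* Initially $\langle\mathcal E\rangle=\langle n_j\rangle=0$. Lemma 1 with $K=1$ and Lemma 2 give $I(t)\ge I_q-12(1+t)q^{C_0}/h$. This is trivial if $\lambda>1$.

The first four table entries follow from Eq. (4). For $q\ge8$ use $P_q\le(1-x^4)^2$, shown in Appendix B. The resulting lower bound increases with $q$ and exceeds $0.53$ at $q=8$.

The last statement is item 2 of Lemma 1. The density bound holds because there are $2K(K+1)$ other sites within distance $K$ of a given site. ∎

For five levels, Eq. (6) gives $I(t)>1/2$ whenever $1+t\le ch$. The energy inequality is essential here, since counting isolated spins alone gives the negative bound $2x^4-1\approx-0.18$. For binary disorder, the last statement shows that the Néel pattern is not completely erased on any time scale polynomial in $h$.

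The plateau is close to optimal at large $q$. Under $H_\infty$, all but a fraction $O(q^{-2})$ of the sites are isolated or belong to a resonant pair with six isolated neighbors. Such a pair is a two-level system with detuning $3$ and coupling $1/2$. Therefore, uniformly in time,

$$
I(t)\big|_{H_\infty}=1-\frac{4}{5q}\sin^2\frac{\sqrt{10}\,t}{2}+O(q^{-2}),
$$

whereas $I_q=1-1/q+O(q^{-2})$. This formula shows a dip followed by a recovery, as reported in Ref. [9]. Two-site estimates for chains appear in Ref. [20].

With more levels the memory lasts much longer.

**Theorem 2.** There are absolute constants $q_0$ and $C_1$ with the following property. Let $q\ge q_0$, let $1\le K\le\sqrt{q\ln q}/200$ be an integer, and let $h\ge q^{C_1K}$. Then for all $t\ge0$,

$$
I(t)\ \ge\ 1-q^{-1/3}-t\left(\frac{q^{C_1K}}{h}\right)^{K}. \tag{7}
$$

*Proof.* We first bound the probability that a given bond $uv$ is a $K$-anchor. By the prime number theorem, the interval $(q/2,3q/4]$ contains at least $q/(5\ln q)$ primes for large $q$. Each equals $|m_u-m_v|$ with probability $2(q-p)/q^2\ge1/(2q)$.

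Given such a prime $p$, reveal the remaining levels in the ball of radius $R=12K+3$ one at a time. A new level must avoid at most 12 values at sites within distance two. It must also avoid at most four values that differ by $\pm p$ from a neighbor. Only one sign is possible for each neighbor, because $2p>q$.

The ball has $2R^2+2R+1\le0.0073\,q\ln q$ sites for large $q$. The probability of an anchor is thus at least

$$
\frac{1}{10\ln q}\left(1-\frac{16}{q}\right)^{0.0073\,q\ln q}\ \ge\ q^{-1/8}.
$$

Starting at any site $j$ and moving right, take $\mu=\lceil q^{1/8}\ln q\rceil$ bonds with spacing $2R+1$. Their balls are disjoint. With probability at least $1-1/q$, one of them is an anchor $uv$. In that case

$$
n_j\le n_u+\sum w_{ii'},
$$

where the sum runs over the first $\ell=\mu(2R+1)$ horizontal bonds to the right of $j$.

There are on average $2/q$ resonant bonds per site. Hence Eq. (2) gives $\overline{\sum w}\le\overline{\mathcal E}+2/q$. Averaging over $j$ and applying items 1 and 3 of Lemma 1, we find

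$$
\overline M\le\frac{1+2\ell}{q}+(\ell+1)(\lambda+t\lambda^K).
$$

For large $q$ we have $\ell\le q^{5/8}(\ln q)^{3/2}$, $2(\ell+1)\le q$, and $\lambda\le q^{2C_0K}/h$. With $C_1=2C_0+2$ it follows that $q\lambda\le1/q$ and $q\lambda^K\le(q^{C_1K}/h)^K$. Finally, $(3+4\ell)/q\le q^{-1/3}$ for large $q$. ∎

At fixed large $q$ and $h\to\infty$, the lifetime is therefore at least $h^{c\sqrt{q\ln q}}$.

We can instead take $q=\lceil\ln^2h\rceil$ and $K=\lfloor\ln h/(2C_1\ln q)\rfloor$. Then $q^{C_1K}\le\sqrt h$, and for large $h$

$$
I(t)\ge1-2q^{-1/3}\qquad\text{for}\qquad t\le\exp\left(c\,\frac{\ln^2h}{\ln\ln h}\right). \tag{8}
$$

Non-resonance of the bare fields to the same order would require $\exp(c\ln h/\ln\ln h)$ levels. The time in Eq. (8) also exceeds the time $\exp[c(\ln h)^{2-\delta}]$ of Ref. [11] for a chain with continuous disorder. That result, however, covers all initial states.

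## IV. Time crystals

Period doubling can be protected by localization or by prethermal symmetry breaking [21]. The usual argument for the latter assumes relaxation to an ordered thermal state. We make no such assumption.

The drive of Refs. [8,9] applies $H$ for a time $\tau=T/2$. It then applies $H_{\rm f}=(2\pi/T-2\epsilon)S^x$ for the same time, where $S^x=\sum_jS^x_j$. Let $\nu$ count the cycles.

**Theorem 3.** Let $0<T\le1$ and $|\epsilon|\le1$.

(a) For every $h>0$,
$$
(-1)^\nu I(\nu T)\ge I_q-C_q\,\nu\left(h^{-1}+|\epsilon|T\right).
$$

(b) Let $h=2\pi(q-1)/T$, and suppose that $q$ is even or $\epsilon=0$. Then
$$
(-1)^\nu I(\nu T)\ge I_q-C_q\left(T+\nu T^3\right).
$$

(c) For every $h>0$, with $\eta=1/q+1/(hT)+\epsilon^2$,
$$
(-1)^\nu I(\nu T)\ge1-C(1+\nu T)(\eta+\nu T^2)-CT .
$$

In (a) and (b), the imbalance restricted to isolated sites obeys the same bounds with $I_q$ replaced by one. This includes $q=2$.

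Part (b) gives order $T^{-3}$ cycles for five levels with perfect flips. It does the same for every even $q\ge4$ with imperfect flips. There the pulse error is cancelled by a single-spin echo, an idea used in Ref. [22].

Part (c) gives many-body rigidity without tuning. Take small $\epsilon\ne0$, with $q\ge\epsilon^{-2}$, $hT\ge\epsilon^{-2}$ and $T\le\epsilon^4$. The response then exceeds $1/2$ until $\nu T=c/\epsilon^2$. By that time the angle deficits add up to $c/|\epsilon|\gg1$.

*Proof of (a).* The pulse equals $e^{-i\pi S^x}r$ with $r=e^{i\epsilon TS^x}$. In the frame that undoes the perfect flips, successive cycles are $re^{-iH_+\tau}$ and $re^{-iH_-\tau}$, where $H_\pm=H_0\pm N/\gamma$. The imbalance in this frame is $(-1)^\nu I(\nu T)$.

Both Hamiltonians have the same $\mathcal E$ and the same isolated sites. By Lemma 1 with $K=1$, each factor $e^{-iH_\pm\tau}$ changes $\langle\mathcal E\rangle/L^2$ and each isolated $\langle n_j\rangle$ by at most $C_q/h$. The rotation $r$ changes them by at most $C|\epsilon|T$. Add these errors and apply Lemma 2. ∎

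For the other two parts we need an exact form of the two-cycle operator. Put $\theta=\tau/\gamma$ and $H_0(s)=e^{i\theta sN}H_0e^{-i\theta sN}$. Define the time-ordered exponentials

$$
U_+=\mathcal T e^{-i\tau\int_0^1H_0(s)\,ds},\qquad U_-=\mathcal T e^{-i\tau\int_0^1H_0(1-s)\,ds}.
$$

Then $e^{-iH_+\tau}=e^{-i\theta N}U_+$ and $e^{-iH_-\tau}=U_-e^{i\theta N}$. Two cycles give

$$
U_2=r\,U_-\,r'\,U_+,\qquad r'=e^{i\theta N}re^{-i\theta N}. \tag{9}
$$

Each factor is generated by one-site and two-site terms of norm $O(T)$, uniformly in $h$.

Iterating the Heisenberg equation $k$ times expands $U_2^\dagger OU_2$ through order $T^{k-1}$. The remainder is an integral of $k$-fold commutators conjugated by unitaries. For $k\le3$ its norm is $O(T^k)$ if $O$ is a bounded local operator. It is $O(T^kL^2)$ if $O$ is a lattice sum of such operators.

*Proof of (b).* Here $\theta=2\pi$, so $\int_0^1H_0(s)\,ds=H_\infty$. For even $q$ the levels are half-integers, and $e^{i\theta N}$ reverses every $S_j^x$. Thus $r'=r^{-1}$, which also holds if $\epsilon=0$.

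At fixed $\theta$ and $\epsilon$, consider

$$
Y(\tau)=r^{-1/2}U_2\,r^{1/2}=r^{1/2}U_-\,r^{-1}U_+\,r^{1/2}.
$$

Since $U_\pm(-\tau)=U_\mp(\tau)^{-1}$, we have $Y(-\tau)=Y(\tau)^{-1}$. As for any symmetric pulse cycle [23], the Taylor series of $\ln Y$ is odd. Its first term is $-2i\tau H_\infty$.

If $O$ commutes with $H_\infty$, then $Y^\dagger OY-O$ therefore vanishes through second order. The remainder estimate applies equally to $Y$. It bounds this difference by $CT^3$ for $O=\mathcal E/L^2$ and for isolated $O=n_j$.

The two outer rotations in $U_2^k=r^{1/2}Y^kr^{-1/2}$ add an error $CT$. By the proof of (a), a final unpaired cycle adds at most $C_qT$. Lemma 2 completes the proof. ∎

*Proof of (c).* By Eq. (9), two cycles change $\overline O$ by $T\,\overline{i[G,O]}+O(T^2)$, where

$$
G=\int_0^1H_0(s)\,ds-\epsilon\left(S^x+e^{i\theta N}S^xe^{-i\theta N}\right)=Z+\sum_\alpha v_\alpha. \tag{10}
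$$

Here $\alpha$ runs over sites and bonds, and $v_\alpha$ reverses all spins of $\alpha$. The norms are $\|v_j\|\le|\epsilon|$ and $\|v_{ij}\|=\frac12|\operatorname{sinc}[\theta(m_i-m_j)/2]|$, with $\operatorname{sinc}y=(\sin y)/y$.

Each level difference has probability at most $1/q$, so

$$
\mathbb E\operatorname{sinc}^2\frac{\theta(m_i-m_j)}2\le\frac1q\left[1+2\int_0^\infty\min\Big(1,\frac{4}{\theta^2y^2}\Big)dy\right]\le\frac1q+\frac8{hT}.
$$

Thus $L^{-2}\,\mathbb E\sum_\alpha\|v_\alpha\|^2\le C\eta$.

Let $\rho=\overline{\sum w}$. Let $\Pi_\alpha$ project onto configurations with no wall on the four or six bonds leaving $\alpha$. Since $\Pi_\alpha v_\alpha\Pi_\alpha=0$,

$$
|\langle v_\alpha\rangle|\le2\|v_\alpha\|\,\langle1-\Pi_\alpha\rangle^{1/2}.
$$

Also $\overline{\sum_\alpha(1-\Pi_\alpha)}\le8\rho$. The Cauchy–Schwarz inequality gives $|\overline{\sum v_\alpha}|\le C\sqrt{\eta\rho}$.

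After an even number $\nu$ of cycles, $\overline G$ has changed by at most $C\nu T^2$. Hence $\rho/2\le C\sqrt{\eta\rho}+C\nu T^2$, which implies

$$
\rho\le C(\eta+\nu T^2). \tag{11}
$$

Now put $J_\alpha=i[v_\alpha,M]$. Let $\omega_\alpha=2$ for a site and $\omega_\alpha=3$ for a bond. This is the increase of $Z$ when $\alpha$ is reversed in the range of $\Pi_\alpha$. Define

$$
a_\alpha=\frac{i}{\omega_\alpha}(\Pi_\alpha J_\alpha-J_\alpha\Pi_\alpha).
$$

Then $i[Z,a_\alpha]=\Pi_\alpha J_\alpha+J_\alpha\Pi_\alpha$. Since $\Pi_\alpha J_\alpha\Pi_\alpha=0$,

$$
i\Big[G,\,M-\sum_\alpha a_\alpha\Big]=\sum_\alpha(1-\Pi_\alpha)J_\alpha(1-\Pi_\alpha)-i\sum_{\alpha,\beta}[v_\beta,a_\alpha].
$$

Both $J_\alpha$ and $a_\alpha$ have norm at most $C\|v_\alpha\|$, and each $a_\alpha$ overlaps a bounded number of the $v_\beta$. The average of the right side is therefore at most $C(\rho+\eta)$ in absolute value.

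As for $v_\alpha$, we have $|\overline{\sum a_\alpha}|\le C\sqrt{\eta\rho}$, and this average vanishes initially. Summing over pairs of cycles and using Eq. (11) gives $\overline M\le C(1+\nu T)(\eta+\nu T^2)$.

A final cycle $re^{-i\theta N}U_+$ changes $\overline M$ by at most $CT$, because $N$ commutes with $M$. ∎

The generator (10) contains no longitudinal random field, since the flips echo it away, as discussed in Ref. [24]. To this order the disorder weakens the spin exchange and leaves an easy-axis antiferromagnet. The rigidity in (c) comes from its domain-wall energy.

## V. Conclusion

For five-level disorder, the Néel memory seen numerically in Ref. [9] has been proved at large $h$. The imbalance exceeds $1/2$ in a time window proportional to $h$. For many levels the lifetime exponent is at least of order $\sqrt{q\ln q}$, exponentially larger than the order at which the bare fields become resonant. In the driven model, long-lived period doubling and rigidity follow without any assumption of thermalization.

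The results have three limitations.

- Since $I_2$ and $I_3$ are negative, for two and three levels we prove memory only on subsets of positive density. Positivity of the total imbalance remains open there.
- The error constants and $q_0$ have not been evaluated. The theorems do not certify the particular values of $h$ and $T$ simulated in Ref. [9].
- The lifetimes are lower bounds. They do not imply localization at infinite time.

## Appendix A: Proof of Lemma 1

### Locality and frequencies

Put $\Lambda=(qK)^K\ge2$. Series in $\gamma$ are formal and truncated after order $K$, so no convergence is needed.

A *term of range $r$* is supported on a set of diameter at most $r$, and each of its nonzero matrix elements in the $S^z$ basis reverses at most $2r$ spins. An operator has range $r$ if it is given as a sum of such terms. Its norm $\|O\|_*$ is the largest sum of norms of the terms whose support contains a given site.

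Commutators are taken term by term, keeping only overlapping supports. Ranges then add, and

$$
\|[O,O']\|_*\le C(1+r+r')^2\|O\|_*\|O'\|_*. \tag{A1}
$$

Let $X$ be one of $N,Z,B$. Every term splits as $o=\sum_\omega o_\omega$, with $[X,o_\omega]=\omega o_\omega$. The component $o_\omega$ is the time average of $e^{-i\omega t}e^{iXt}oe^{-iXt}$, so $\|o_\omega\|\le\|o\|$. Its support is unchanged for $X=N,B$ and grows by one layer for $X=Z$. It is obtained by deleting matrix elements of $o$, so it commutes with every diagonal operator that commutes with $o$.

For $1\le r\le CK$, a term has at most $\Lambda^C$ frequencies, and the nonzero ones satisfy $|\omega|\ge\Lambda^{-C}$. For $N$ and $Z$ this holds because $2\omega$ is an integer of size $O(qr)$.

For $B$, a matrix element that changes each $S_j^z$ by $s_j\in\{0,\pm1\}$ has frequency

$$
\omega=\frac14\sum_{\text{non-resonant}}\frac{s_i-s_j}{m_i-m_j}. \tag{A2}
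$$

There are at most $(Cr^2)^{2r}$ patterns $s$. At most $8r$ bonds contribute, so a nonzero $\omega$ satisfies $|\omega|\ge q^{-8r}/4$.

### Normal form

**Lemma A.** Let $W=\sum_{k=1}^K\gamma^kW_k$, where $W_k$ has range $ak$ with $a\le12$, and $\|W_k\|_*\le\Lambda^{Ck}$. There are series $A$ and $E$ without constant terms such that

$$
e^{\operatorname{ad}A}(X+W)=X+E \pmod{\gamma^{K+1}},
$$

and every term of $E$ commutes with $X$. The coefficients $A_k,E_k$ have norms at most $\Lambda^{C'k}$ and range $a'k$. Here $a'=a$ for $X=N,B$, and $a'=a+4$ for $X=Z$. A diagonal operator commuting with every term of $W$ commutes with every term of $A$ and $E$.

*Proof.* The coefficient of $\gamma^k$ on the left is $[A_k,X]+\Phi_k$, where $\Phi_k$ involves only those $A_l$ with $l<k$. Term by term, choose

$$
E_k=(\Phi_k)_0,\qquad A_k=\sum_{\omega\ne0}\frac{(\Phi_k)_\omega}{\omega}.
$$

Then $[A_k,X]=E_k-\Phi_k$, as required.

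The operator $\Phi_k-W_k$ is a sum of at most $2^k$ nested commutators with coefficients at most one. Each has at least two factors, taken from $A_l$, $W_l$ and $E_l-\Phi_l$, with indices adding to $k$. The commutation claim follows by induction, as do the ranges for $X=N,B$.

For $X=Z$, assume that the factors have range $a'l-2$. Then $\Phi_k$ has range $a'k-4$. The extra layer gives $a'k-2$, which closes the induction.

For the norms, assume that the factors are bounded by $\Theta^{2l-1}$. By Eq. (A1),

$$
\|\Phi_k\|_*\le\|W_k\|_*+(CK^2)^K\Theta^{2k-2}.
$$

Passing to $A_k$, $E_k$ or $E_k-\Phi_k$ costs a factor $\Lambda^C$. The result is at most $\Theta^{2k-1}$ if $\Theta$ is a sufficiently large fixed power of $\Lambda$. ∎

### From formal to approximate conservation

Suppose $Q=\sum_{k=0}^K\gamma^kQ_k$ commutes with $N+\gamma H_0$ modulo $\gamma^{K+1}$. Then $[H,Q]=\gamma^K[H_0,Q_K]$ exactly. Hence

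$$
|\langle Q_0\rangle_t-\langle Q_0\rangle_0|\le2\sum_{k=1}^K\gamma^k\|Q_k\|+t\gamma^K\|[H_0,Q_K]\|. \tag{A3}
$$

For each $Q$ constructed below, Lemma A and Eq. (A1) give $\|Q_k\|_*\le\Lambda^{Ck}$ for $k\ge1$. Converting to the operator norm costs a factor $L^2$ in item 1. In items 2 and 3 it costs $CK^2$, because $Q$ is supported in a ball of radius $CK$.

Since $\gamma\le q/h$, Eq. (A3) then gives Lemma 1 for sufficiently large $C_0$. It remains to construct $Q$.

### Items 1 and 2

Apply Lemma A with $X=N$, $W=\gamma H_0$ and $a=1$:

$$
e^{\operatorname{ad}A}(N+\gamma H_0)=N+\gamma D,\qquad D=\sum_{k=0}^{K-1}\gamma^kD_k,\qquad D_0=H_\infty .
$$

Each term of $D_k$ has range $k+1$ and commutes with $N$ and $\sum_iS_i^z$. For item 1, take $Q=e^{-\operatorname{ad}A}D$.

For item 2, take $Q=e^{-\operatorname{ad}A}n_j$. We need $[D,n_j]=0$, which is immediate for $K=1$.

For $K\ge2$, let $m'$ be the common level around $j$. A term of $D$ containing $j$ lies within distance $K$ of $j$. On that ball, $N-m'\sum_iS_i^z$ reduces to $(m_j-m')S_j^z$. The term therefore commutes with $S_j^z$.

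### Item 3

Write $H_0=\sum_\omega V_\omega$, with frequencies taken relative to $N$. For $K\ge2$ the recursion gives

$$
D_1=\frac12\sum_{\omega\ne0}\frac{[V_\omega,V_{-\omega}]}{\omega}.
$$

Since $[S_i^+S_j^-,S_i^-S_j^+]=S_i^z-S_j^z$, the contributions from a single bond sum to $B$. Two different bonds contribute only multiples of $S_i^+S_j^zS_l^-$, on paths $i,j,l$ with $m_i=m_l$.

Define

$$
D'=Z+\gamma B+\sum_{k=2}^{K-1}\gamma^kD_k .
$$

Modulo $\gamma^K$, the difference $D-D'$ consists of exchanges between equal levels at distance one or two. By the definition of an anchor, none of these terms touches the ball of radius $12K+1$ around $u$.

Apply Lemma A with $X=Z$, $W=D'-Z$ and $a=2$, and call the generator $A'$. Since $B$ is diagonal, the result is

$$
Z+\gamma B+\sum_{k\ge2}\gamma^kE_k .
$$

The terms of $E_k$ have range $6k$ and commute with $N$ and $Z$.

Apply Lemma A once more, with $X=B$, $W_k=E_{k+1}$ for $k<K$, $W_K=0$ and $a=12$. Its generator $A''$ commutes with $N$ and $Z$. Therefore

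$$
e^{\operatorname{ad}A''}e^{\operatorname{ad}A'}D'=Z+\gamma B+\sum_{k\ge1}\gamma^{k+1}\widetilde E_k, \tag{A4}
$$

where each term of $\widetilde E_k$ has range $12k$ and commutes with $B$.

Consider such a term touching $u$ or $v$. For each of its nonzero matrix elements, the sum (A2) vanishes. All contributing bonds lie in the anchor's ball. Level differences are smaller than $2p$ in absolute value, so only the denominator of $uv$ is divisible by $p$.

Clearing denominators shows that $p$ divides $s_u-s_v$. As $|s_u-s_v|\le2<p$, we get $s_u=s_v$. Thus (A4) commutes with $S_u^z-S_v^z$, and hence with $n_u+n_v=1\mp(S_u^z-S_v^z)$.

Set

$$
Q'=e^{-\operatorname{ad}A'}e^{-\operatorname{ad}A''}(n_u+n_v).
$$

This series commutes with $N$ and $D'$. Its coefficients are supported within distance $12K+1$ of $u$, so it also commutes with $D$ modulo $\gamma^K$. Hence $[N+\gamma D,Q']=0$ modulo $\gamma^{K+1}$, and $Q=e^{-\operatorname{ad}A}Q'$ is the required series. ∎

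## Appendix B: Proof of Lemma 2

### Decomposition into stars

Consider a non-isolated site $i$ with $k\ge1$ resonant bonds and $f$ isolated neighbors, so that $k+f\le4$. With sums over neighbors $j$ of $i$, define

$$
\mathcal E_i=fn_i+\frac12\sum_{j\text{ non-isolated}}w_{ij}+\frac12\sum_{j:\,m_j=m_i}F_{ij}.
$$

On bonds from $i$ to an isolated site $j$, use $w_{ij}\ge n_i-n_j$. Between two isolated sites, use $w\ge0$. This gives

$$
\mathcal E\ge\sum_{i\text{ non-isolated}}\mathcal E_i-4M_{\rm iso}. \tag{B1}
$$

### Lowest energy of a star

We bound $\mathcal E_i-n_i$ from below. Let $a$ count the resonant neighbors with $n_j=1$. Let $b\le4-k-f$ count the other non-isolated neighbors with $n_j=1$.

The operator $F_{ij}$ exchanges $(n_i,n_j)=(0,0)$ with $(1,1)$. At fixed $b$, the sector $(n_i=0,a)$ therefore couples only to $(n_i=1,a+1)$, where $0\le a\le k-1$. The two diagonal blocks are the scalars

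$$
\frac{a+b}{2}\qquad\text{and}\qquad\frac{1+f-a-b}{2}.
$$

The off-diagonal block is half the collective raising operator of $k$ spins. Its norm is $\frac12\sqrt{(a+1)(k-a)}$. The lowest eigenvalue is thus

$$
\frac14\left[1+f-\sqrt{(1+f-2a-2b)^2+4(a+1)(k-a)}\right].
$$

The radicand is affine in $a$. Its maximum occurs at $a=0$ or $a=k-1$, where $(a+1)(k-a)=k$. Moreover $0\le a+b\le3-f$, so

$$
|1+f-2a-2b|\le u_f,\qquad(u_0,u_1,u_2,u_3)=(5,2,3,4).
$$

All these eigenvalues are therefore at least $-c_{kf}$, where

$$
c_{kf}=\frac14\left[\sqrt{u_f^2+4k}-1-f\right].
$$

Two sectors are uncoupled. The sector $(n_i=0,a=k)$ has nonnegative energy. The sector $(n_i=1,a=0)$ has energy at least $f-1$, which is at least $-c_{kf}$ because $c_{k0}\ge1$. Thus $\mathcal E_i\ge n_i-c_{kf}$.

For $f=0,2,3$ use $\sqrt{u^2+4k}\le u+2k/u$. For $f=1$ use $\sqrt{1+k}-1\le k(\sqrt2-1)$. These give

$$
c_{k0}\le1+\frac k{10},\qquad c_{k1}\le\frac{5k}{24},\qquad c_{k2}\le\frac k6,\qquad c_{k3}\le\frac k8 .
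$$

In every case,

$$
c_{kf}\le\frac k4-\frac{kf}{24}+\frac{17}{20}\,\mathbf 1[f=0,\ k\ge1]. \tag{B2}
$$

The right side vanishes at isolated sites, so we may average it over all sites.

### Disorder average

We have $\mathbb Ek=4/q$. For each of the 12 ordered pairs of distinct neighbors, the first is resonant and the second isolated with probability $x^4/q$. Hence $\mathbb E(kf)=12x^4/q$.

The event in Eq. (B2) says that neither $i$ nor any of its neighbors is isolated. We compute its probability by inclusion–exclusion.

The four bonds of a plaquette are all non-resonant with probability $[(q-1)^4+(q-1)]/q^4=x^4g$. Two plaquettes sharing a bond have this property with probability $x^7g^2$. Each pendant bond adds a factor $x$.

Take a set of $s\le3$ neighbors of $i$, containing $e$ pairs in perpendicular directions. All its sites are isolated with probability $x^{4s}g^e$. Requiring $i$ to be isolated as well multiplies this by $x^{4-s}$. For $s=4$ the two events coincide, and their contributions cancel.

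There are four sets with $(s,e)=(1,0)$, two with $(2,0)$, four with $(2,1)$, and four with $(3,2)$. Summing $(-1)^sx^{4s}g^e(1-x^{4-s})$ over these sets and the empty set gives $P_q$ of Eq. (4).

The events that two opposite neighbors of $i$ are isolated are independent. This gives the bound $P_q\le(1-x^4)^2$ used in Theorem 1.

Combining Eqs. (B1) and (B2),

$$
\overline M\le\overline{\mathcal E}+5\overline{M_{\rm iso}}+\frac1q-\frac{x^4}{2q}+\frac{17}{20}P_q .
$$

Since $I=1-2\overline M$, this is Eq. (5). ∎

## References

1. D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).
2. W. De Roeck and F. Huveneers, Phys. Rev. B **95**, 155129 (2017).
3. J.-y. Choi *et al.*, Science **352**, 1547 (2016); *Stability of many-body localization in two dimensions*, arXiv:2508.20699.
4. *Tree tensor networks for many-body localization in two dimensions*, arXiv:2512.19389.
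5. B. Paredes, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **95**, 140501 (2005).
6. C. Hubig and J. I. Cirac, SciPost Phys. **6**, 031 (2019).
7. A. Kshetrimayum, M. Goihl, and J. Eisert, arXiv:1910.11359.
8. A. Kshetrimayum, M. Goihl, D. M. Kennes, and J. Eisert, arXiv:2004.07267.
9. J. Dziarmaga, *Simulation of many body localization and time crystals in two dimensions with the neighborhood tensor update*, arXiv:2112.11457.
10. E. D. Switzer *et al.*, Nat. Commun. **17**, 605 (2026).
11. W. De Roeck, F. Huveneers, B. Meeus, and O. A. Prośniak, arXiv:2308.08462.
12. B. T. McDonough, M. Lemm, and A. Lucas, *Non-perturbatively slow spread of quantum correlations in non-resonant systems*, preprint.
13. D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); M. Gallone, arXiv:2604.13781.
14. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
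15. F. Andraschko, T. Enss, and J. Sirker, Phys. Rev. Lett. **113**, 217201 (2014).
16. N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
17. J. Z. Imbrie, *Localization and eigenvalue statistics for the lattice Schrödinger equation with discrete disorder*, Rev. Math. Phys. **33** (2021).
18. H. Tasaki, arXiv:2404.04533.
19. P. W. Anderson, Phys. Rev. **83**, 1260 (1951).
20. J. Janarek, D. Delande, and J. Zakrzewski, arXiv:1712.03776.
21. D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X **7**, 011026 (2017).
22. D. J. Luitz, R. Moessner, S. L. Sondhi, and V. Khemani, Phys. Rev. X **10**, 021046 (2020).
23. C. H. Wang and J. D. Ramshaw, Phys. Rev. B **6**, 3253 (1972).
24. M. Ippoliti, K. Kechedzhi, R. Moessner, S. L. Sondhi, and V. Khemani, PRX Quantum **2**, 030346 (2021).
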